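\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem*{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Han}{\mathcal{H}}
\DeclareMathOperator{\Mcg}{Mcg}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\CL}{CL}

\begin{document}
\title{The conjugacy problem in handlebody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We solve the conjugacy problem in the handlebody group of every
  genus, both for single elements and for finite tuples. Along the way
  we show that stabilisers of multicurves in this group are finitely
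  generated. We also show that, unlike in the surface mapping class
  group, conjugators cannot be chosen of linear length: in genus
  $g\geq 4d+1$ the conjugator length function grows at least like
  $n^d$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{handlebody group} $\Han_g$ consists of those mapping classes
of a closed surface $\Sigma_g$ of genus $g$ which extend over a fixed
handlebody $V$ with boundary $\Sigma_g$. In this article we ask how to
tell whether two of its elements are conjugate. One reason for asking
is topological. Conjugacy classes in $\Han_g$ are homeomorphisms of
$V$ up to isotopy and change of coordinates, so this is the
classification problem for such homeomorphisms. Oertel \cite{Oer} has
given an analogue of the Nielsen--Thurston decomposition for them, but
it does not provide a way to compare two given maps.

\smallskip A second reason is the position of $\Han_g$ as a subgroup
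of $\Mcg(\Sigma_g)$ which surjects onto $\Out(F_g)$. In
$\Mcg(\Sigma_g)$ the conjugacy problem was solved by Hemion
\cite{Hem}, and there is even a linear bound on the length of a
shortest conjugator \cite{MM,Tao}. In $\Out(F_g)$ it has been solved
for $g\leq 3$ \cite{DFMT} and for special classes of automorphisms
(e.g.\ \cite{KLV}), but to our knowledge not in general. Solvability
is not inherited by finitely presented subgroups of mapping class
groups \cite{Bri}, so the case of $\Han_g$ needs its own argument.

Hamenst\"adt and Hensel \cite{HH} proved that $\Han_2$ acts
geometrically on a $\mathrm{CAT}(0)$ cube complex, which solves the
problem in genus $2$. They also proved that the Dehn function of
$\Han_g$ is exponential for $g\geq 3$. These groups are therefore not
$\mathrm{CAT}(0)$, biautomatic, semihyperbolic or hierarchically
hyperbolic, and none of the general methods for such groups applies.
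Their conjugacy problem is Problem~3 in the list of Andrew, Hensel,
Hughes and Wade \cite{AHHW}. Our main result solves it, and it also
covers the group $\Han_{g,p}$ of a handlebody with $p$ marked points
on its boundary.

\begin{theorem}\label{thm:main}
  For all $g\geq 2$ and $p\geq 0$ the conjugacy problem in
  $\Han_{g,p}$ is solvable. More generally, there is an algorithm
  which takes tuples $(a_1,\dots,a_k)$ and $(b_1,\dots,b_k)$ in
  $\Han_{g,p}$ and decides whether some $h\in\Han_{g,p}$ satisfies
  $ha_ih^{-1}=b_i$ for all $i$.
\end{theorem}

Appending a fixed finite set to both tuples gives the following.

\begin{cor}
  The centraliser of any finite subset of $\Han_{g,p}$ has solvable
  conjugacy problem. In particular, this holds for the hyperelliptic
  handlebody group.
\end{cor}

One ingredient of the proof is a handlebody version of the theorems of
Whitehead \cite{Whi} and McCool \cite{McC} on free groups. It answers
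the question on finite generation in \cite[Problem~1]{AHHW}.

\begin{theorem}\label{thm:curves}
  Let $g\geq 2$. One can decide whether two finite tuples of
  multicurves on $\Sigma_g$ lie in the same $\Han_g$--orbit. The
  stabiliser in $\Han_g$ of such a tuple is finitely generated, and
  generators can be computed.
\end{theorem}

For a multicurve which meets every meridian, finite generation is due
to Johannson \cite{Joh}, and the orbit problem is a case of the
recognition of Haken manifolds with boundary pattern \cite{Mat}.

\smallskip Our last result shows that Theorem~\ref{thm:main} does not
come from a linear bound on conjugators. Fix a word metric on
$\Han_g$. Let $\CL_g(n)$ be the least number such that any two
conjugate elements of length at most $n$ are conjugate by an element
of length at most $\CL_g(n)$.

\begin{theorem}\label{thm:length}
  If $d\geq 2$ and $g\geq 4d+1$, then there is $c>0$ such that
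  $\CL_g(n)\geq cn^d$ for all large $n$.
\end{theorem}

Theorem~\ref{thm:main} implies that $\CL_g$ is computable. We do not
obtain an explicit upper bound for it, since the algorithm involves
unbounded searches. The algorithm also uses a finite amount of data
depending on $g$ and $p$.

\smallskip The proof of Theorem~\ref{thm:main} begins by conjugating
one tuple to the other in the surface mapping class group. It then
remains to decide whether the centraliser of the first tuple carries
$V$ to a second given handlebody. We cut the surface along a reduction
system and compress each piece as far as possible, as in the work of
Bonahon \cite{Bon} and of Biringer, Johnson and Minsky \cite{BJM}.
Section~\ref{sec:compressions} provides the means to match up these
compressions. In the part of the handlebody which is left over,
Johannson's theory applies. In Section~\ref{sec:solve} we use it to
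turn the two conditions on a conjugator, that it commutes and that it
extends, into conjugacy problems for surfaces together with linear
equations over $\ZZ$.

Theorem~\ref{thm:curves} is proved first, in Section~\ref{sec:cut}. In
Section~\ref{sec:long} we show that the linear equations can have only
large solutions, which gives Theorem~\ref{thm:length}. Linear
equations play a similar role in the work of Bridson and Riley on
nilpotent groups \cite{BR}.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Surfaces and handlebodies}
Surfaces are oriented, of finite type and possibly disconnected. When
we consider the mapping class group of a surface $S$, each component
is a torus or has negative Euler characteristic. Elements of $\Mcg(S)$
preserve the orientation, but may permute components and punctures.
Elements of $\Mcg^\pm(S)$ may also reverse the orientation of some
components. A \emph{multicurve} is a possibly empty set of disjoint,
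essential, non-peripheral, pairwise non-isotopic simple closed curves,
up to isotopy. We write $T_\alpha$ for the Dehn twist about $\alpha$.
Tuples are finite, and $Z(t)$ denotes the centraliser of a tuple $t$.

The complementary components of a multicurve are regarded as punctured
surfaces, so restricting a mapping class to one of them forgets twists
about the boundary. A mapping class is \emph{pure} if it fixes all
components and punctures and acts trivially on $H_1(S;\ZZ/3)$. We use
the following standard facts \cite{Iva,BLM,Ker}.
\begin{enumerate}[(M1)]
\item A pure class which preserves a multicurve fixes each of its
  curves and complementary components. Its restriction to such a
  component is trivial or has infinite order.
\item Let $S$ be connected with $\chi(S)<0$. Every subgroup
  $A<\Mcg(S)$ has a canonical reduction system, which is a multicurve
  preserved by the normaliser of $A$. On each complementary component,
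  either all pure elements of $A$ restrict trivially, or one of them
  restricts to a pseudo-Anosov class.
\item A pseudo-Anosov class generates a subgroup of finite index in
  its centraliser. Solvable subgroups of $\Mcg(S)$ are virtually
  abelian.
\item Suppose all components of $S$ have negative Euler
  characteristic. The finite subgroups of $\Mcg(S)$ fall into finitely
  many conjugacy classes, and each is realised by a group of
  homeomorphisms. A class which commutes up to isotopy with a finite
  group of homeomorphisms (possibly reversing orientation) has a
  representative which commutes with it exactly, namely the
  Teichm\"uller map for an invariant conformal structure.
\end{enumerate}

A \emph{filling} of a closed surface $S$ is a disjoint union $N$ of
handlebodies with $\partial N=S$, up to homeomorphism relative to $S$.
Its \emph{meridians} are the essential curves which bound disks in
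$N$. A \emph{cut system} is a multicurve whose complement in each
component of $S$ is connected and planar. Each cut system consists of
meridians of a unique filling, and we use cut systems to encode
fillings. Whether a curve is a meridian, and hence whether two
fillings agree, is a word problem in a free group.

Fix a handlebody $V$ of genus $g\geq2$, let $\Sigma$ be $\partial V$
with $p$ points removed, and put $\Gamma=\Mcg(\Sigma)$. The group
$\Gamma$ acts on the fillings of $\partial V$, and $\Han_{g,p}$ is the
stabiliser of $V$.

\subsection{Effective actions}
Groups are given by finite generating sets inside mapping class
groups. They act computably on countable sets in which equality is
decidable. As $g$ and $p$ are fixed, only finitely many types of
surfaces will occur, and an algorithm may store a finite amount of
data for each. We often use that an object which is known to exist,
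and whose defining properties can be verified in finite time, can be
found by exhaustive search. For instance, if an element lies in a
given subgroup, then this can be verified.

An action is \emph{effective} if one can decide whether two points lie
in the same orbit, and compute a finite generating set for the
stabiliser of any point. If the group depends on some input, we
require a single algorithm for all inputs.

\begin{lemma}\label{lem:effective}
  \begin{enumerate}[i)]
  \item If $G$ acts effectively on $X$ and with finite orbits on $X'$,
    then it acts effectively on $X\times X'$. In particular, a
    subgroup of finite index with known coset table acts effectively
    on $X$.
  \item Let $\varphi:G\to G'$ be a homomorphism with finitely
    generated kernel and with image of finite index. If a finite
    presentation of $G'$ is known and $G'$ acts effectively on $X$,
    then so does $G$.
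  \item A fixed action with finitely many orbits and finitely
    generated stabilisers is effective.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For i), match the coordinates in $X$ and compute the stabiliser.
  Then list its finite orbit in $X'$ and take Schreier generators. For
  the second claim let $X'$ be the set of cosets.

  In ii), coset enumeration gives the coset table of $\varphi(G)$, so
  this group acts effectively. The Reidemeister--Schreier method gives
  a presentation of $\varphi(G)$, and thus finitely many normal
  generators of $\ker\varphi$. As the kernel is finitely generated,
  these elements and finitely many of their conjugates generate a
  normal subgroup, and we find such a set by search. Stabilisers in
  $G$ are generated by this set and lifts of generators of stabilisers
  in $\varphi(G)$.

  For iii), store one point of each orbit together with generators of
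  its stabiliser. Any given point can be moved to one of these by
  search.
\end{proof}

\subsection{Conjugacy in surface mapping class groups}
The next proposition is a known consequence of semihyperbolicity
(compare \cite{AB,BHo}). We recall the argument because we need it to
produce presentations.

\begin{proposition}\label{prop:mcg}
  The groups $\Mcg^\pm(S)$ and $\Mcg(S)$ act effectively by
  conjugation on tuples in $\Mcg^\pm(S)$, and a finite presentation of
  the centraliser of a tuple can be computed. They also act
  effectively on tuples of multicurves.
\end{proposition}
\begin{proof}
  For connected $S$ the group $G=\Mcg^\pm(S)$ is hierarchically
  hyperbolic, so it acts properly and coboundedly on an injective
  metric space \cite{HHP}. For disconnected $S$ it acts in this way on
  the $\ell^\infty$--product of these spaces, which is again
  injective. Hence $G$ is semihyperbolic \cite{HHP} (see also
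  \cite{DMS}). Thus there are a constant $k\geq1$ and an equivariant
  family of paths $c_{x,y}$ from $x$ to $y$ in the Cayley graph with
  \[ d\big(c_{x,y}(i),c_{x',y'}(i)\big)\leq
     k\max\{d(x,x'),d(y,y')\}+k \quad\text{for all } i. \]

  Given a tuple $a$, let $X_r$ be the set of $x\in G$ for which all
  entries of $x^{-1}ax$ have length at most $r$. If $x,y\in X_r$, then
  $c_{x,y}$ lies in $X_{r'}$, where $r'=kr+k$. Let $\Theta_r$ be the
  finite graph whose vertices are the tuples of the same size as $a$
  with entries of length at most $r$, and whose edges are conjugations
  by generators, labelled by these generators. Paths from $a$ in
  $\Theta_r$ correspond to paths from $1$ in $X_r$. So tuples
  $a,b\in\Theta_r$ are conjugate exactly if they are connected in
  $\Theta_{r'}$, and reading labels gives a surjection
  $\pi_1(\Theta_{r'},a)\to Z(a)$.

  A loop at $a$ in $\Theta_{r'}$ with trivial label comes from a loop
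  in $X_{r'}$. The paths $c_{1,x}$ to its vertices subdivide the
  latter into loops of length at most $4k+2$ in $X_{r''}$, where
  $r''=kr'+5k$. Attach a disk to each loop of at most this length in
  $\Theta_{r''}$ with trivial label, and let $\Pi$ be the fundamental
  group of the result at $a$. The map $\Pi\to Z(a)$ is bijective on
  the image of $\pi_1(\Theta_{r'},a)$. We obtain a presentation of
  $Z(a)$ by equating each generator of $\Pi$ with a loop in
  $\Theta_{r'}$ which has the same label in $G$.

  The claims for $\Mcg(S)$ follow by passing to finite index. For the
  action of $\Mcg(S)$ on multicurves, replace each multicurve by the
  product of its Dehn twists. For $\Mcg^\pm(S)$, run through the
  cosets of $\Mcg(S)$.
\end{proof}

\subsection{Correcting by twists}
Let $\tau$ be a multicurve on $S$ which has a curve in every torus
component. We denote by $S_\tau$ the surface $S-\tau$ with its annuli
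removed, and by $\Tw(\tau)\cong\ZZ^\tau$ the group of multitwists
about $\tau$. On the stabiliser $\Stab(\tau)<\Mcg(S)$ there is the
restriction map
\[ q:\Stab(\tau)\to\Mcg^\pm(S_\tau). \]
Its image has finite index, and its kernel contains $\Tw(\tau)$ with
finite index.

\begin{lemma}\label{lem:twist}
  Let $t$ be a tuple in $\Stab(\tau)$. Suppose that $x\in\Stab(\tau)$
  fixes each curve of $\tau$ and commutes with $t$ modulo $\Tw(\tau)$.
  Then $xu\in Z(t)$ for some $u\in\Tw(\tau)$. Consequently,
  $q(Z(t)\cap\Stab(\tau))$ has finite index in the centraliser of
  $q(t)$.
\end{lemma}
\begin{proof}
  The map $c(y)=xyx^{-1}y^{-1}$ is a cocycle on $\langle t\rangle$
  with values in $\Tw(\tau)$. If $y$ fixes each curve of $\tau$, then
  $c(y)$ commutes with $x$ and $y$. The group $\langle x,y\rangle$ is
  then nilpotent, hence virtually abelian by (M3). So
  $c(y)^{m^2}=[x^m,y^m]=1$ for some $m\geq1$, and $c(y)=1$. Therefore
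  $c$ factors through the finite group of permutations of $\tau$
  induced by $\langle t\rangle$. The first cohomology of a finite
  group with coefficients in a permutation module over $\ZZ$ vanishes.
  Thus $c(y)=yuy^{-1}u^{-1}$ for some $u\in\Tw(\tau)$, which says that
  $xu$ commutes with $t$.

  If $q(x)$ commutes with $q(t)$, then there are only finitely many
  possibilities for $xtx^{-1}$ modulo $\Tw(\tau)$. So the hypothesis
  holds on a subgroup of finite index in the group of all such $x$,
  which gives the last claim.
\end{proof}

For a tuple $s$ in $\Mcg^\pm(S_\tau)$ we put
\[ E(\tau,s)=\{x\in\Stab(\tau)\;|\;q(x)\text{ commutes with }s\}. \]

\begin{lemma}\label{lem:decorated}
  Given $\tau$, $s$ and tuples $t,t'$ in $\Stab(\tau)$, one can
  compute a finite presentation of $E(\tau,s)$, decide whether an
  element of $E(\tau,s)$ conjugates $t$ to $t'$, and compute a finite
  generating set of $E(\tau,s)\cap Z(t)$.
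\end{lemma}
\begin{proof}
  The group $E(\tau,s)$ is an extension of a computable finite index
  subgroup of $Z(s)$ by $\ker q$, which gives the presentation.

  By Proposition~\ref{prop:mcg} and Lemma~\ref{lem:effective}~ii),
  $\Stab(\tau)$ acts effectively on tuples in $\Mcg^\pm(S_\tau)$.
  Apply this to $(s,q(t))$ and $(s,q(t'))$. We may then assume that
  $q(t)=q(t')$, and all conjugators lie in $E'=E(\tau,(s,q(t)))$. The
  elements of $E'$ which satisfy the hypothesis of
  Lemma~\ref{lem:twist} form a subgroup $E''$ of finite index with
  decidable membership, and
  \[ E''=\Tw(\tau)\cdot(E''\cap Z(t)). \]
  The $E''$--orbit of $t$ is therefore its $\Tw(\tau)$--orbit. Whether
  this contains a given tuple is a system of linear equations over
  $\ZZ$. The group $E''\cap Z(t)$ is generated by the corrected
  generators of $E''$ and the $t$--invariant multitwists. Running
  through the cosets of $E''$ in $E'$ finishes the proof.
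\end{proof}

\subsection{Intersecting cosets}
We now isolate the situation to which Theorem~\ref{thm:main} will be
reduced.

\begin{definition}
  A subgroup $J<\Mcg(S)$ is \emph{close to} a subgroup $E$ if $J\cap
  E$ has finite index in $J$ and contains the commutator subgroup of
  some finite index subgroup of $E$. A pair $(J,L)$ of finitely
  generated subgroups is \emph{tame} if there are $\tau$, $s$ and a
  tuple $t$ in $\Stab(\tau)$ such that $L<\Stab(\tau)$, the group $L$
  is close to $E(\tau,s)$, and $J$ is close to $Z(t)<\Mcg(S)$.
\end{definition}

\begin{proposition}\label{prop:tame}
  There is an algorithm which takes generators for a tame pair $(J,L)$
  and an element $v\in\Mcg(S)$, and decides whether $J\cap
  vL\neq\emptyset$.
\end{proposition}
\begin{proof}
  We first find suitable $\tau,s,t$. Enumerate the triples for which
  $L$ and $t$ preserve $\tau$, and run the following test on all of
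  them in parallel. List the $L$--orbit of $s$ and the $J$--orbit of
  $t$ under conjugation. If both are finite, we obtain generators and
  coset representatives for $L_0=L\cap E$ and $J_0=J\cap Z(t)$, where
  $E=E(\tau,s)$. Using the presentation of $E$, enumerate its normal
  subgroups $E_1$ of finite index, and try to verify that $L_0\cap
  E_1$ is normal in $E_1$ and contains the commutators of the
  generators of $E_1$. This succeeds exactly if $[E_1,E_1]<L_0$. Do
  the same for $J_0<Z(t)$.

  By tameness the test succeeds for some triple. We then have explicit
  homomorphisms $\alpha:Z(t)\to B_1$ and $\beta:E\to B_2$ onto
  virtually abelian groups, with $\ker\alpha<J_0$ and $\ker\beta<L_0$.
  After running through the cosets of $J_0$ in $J$ and of $L_0$ in
  $L$, and changing $v$ accordingly, it suffices to decide whether
  $vy\in J_0$ for some $y\in L_0$.

  Such a $y$ conjugates $t$ to $t'=v^{-1}tv$, so there is none unless
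  $t'$ preserves $\tau$. If it does, Lemma~\ref{lem:decorated} decides
  whether some $y_0\in E$ conjugates $t$ to $t'$. In that case the
  elements of $E$ which do so form the coset $y_0M$, where $M=E\cap
  Z(t)$ has known generators. We are left with asking whether some
  $m\in M$ satisfies
  \[ \alpha(vy_0)\alpha(m)\in\alpha(J_0)\quad\text{and}\quad
     \beta(y_0)\beta(m)\in\beta(L_0). \]
  This asks whether a coset of one given subgroup of $B_1\times B_2$
  meets another given subgroup. Intersecting with the cosets of an
  abelian subgroup of finite index turns it into finitely many systems
  of linear equations over $\ZZ$.
\end{proof}

\section{Short cut systems}
\label{sec:cut}
In this section $S$ is a closed surface, and
$\gamma=(\gamma_1,\dots,\gamma_k)$ is a tuple of multicurves on it.
Let $\mathcal{C}_n(\gamma)$ be the graph whose vertices are the cut
systems $\Delta$ with
\[ \textstyle\sum_j i(\delta,\gamma_j)\leq n\quad\text{for all }
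   \delta\in\Delta, \]
and in which disjoint cut systems are joined by an edge. The proof of
the next lemma combines disk surgery, as in Zieschang's geometric form
of Whitehead's algorithm \cite{Zie}, with the choice of a shortest
outermost arc which is familiar from the equivariant Dehn lemma
\cite{Edm}.

\begin{lemma}\label{lem:peak}
  Two vertices of $\mathcal{C}_n(\gamma)$ lie in the same component
  exactly if they define the same filling.
\end{lemma}
\begin{proof}
  A curve disjoint from a cut system is a meridian of its filling, so
  adjacent vertices define the same filling.

  Conversely, let $\Delta,\Delta'$ be vertices which define the same
  filling $N$. Choose representatives in general position such that
  each curve of $\Delta$ or $\Delta'$ meets the $\gamma_j$ in at most
  $n$ points in total. We use induction on $|\Delta\cap\Delta'|$ for
  such representatives. If this number is zero, there is nothing to
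  show.

  Otherwise, choose disk systems bounded by $\Delta$ and $\Delta'$
  which intersect only in arcs. The \emph{weight} of an arc on $S$ is
  its number of intersections with the $\gamma_j$. Each outermost
  subdisk of either system meets $S$ in an arc. Among all these arcs
  let $w$ be one of least weight. By symmetry we may assume that
  $w\subset\Delta'$. Its subdisk is attached along a chord to a disk
  $B$ of the other system. The chord cuts $B$ into two halves, which
  meet $S$ in arcs $b_1,b_2$. Each half contains an outermost subdisk,
  so both $b_1$ and $b_2$ have at least the weight of $w$. Hence both
  curves $w\cup b_1$ and $w\cup b_2$ have weight at most $n$.

  These two curves bound disks and can be pushed off $\Delta$ without
  changing their weights. The classes of the curves of $\Delta$ form a
  basis of the kernel of $H_1(S;\QQ)\to H_1(N;\QQ)$, and $[\partial
  B]$ is the sum of the classes of the two new curves. So replacing
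  $\partial B$ by one of them gives a basis again, and therefore a cut
  system of $N$. It is equal or adjacent to $\Delta$ in
  $\mathcal{C}_n(\gamma)$, and it meets $\Delta'$ in fewer points.
\end{proof}

The case $N=V$ of the following proposition is
Theorem~\ref{thm:curves}.

\begin{proposition}\label{prop:curves}
  The group $\Mcg(S)$ acts effectively on the pairs $(N,\gamma)$,
  where $N$ is a filling of $S$ and $\gamma$ is a tuple of
  multicurves.
\end{proposition}
\begin{proof}
  By Proposition~\ref{prop:mcg} it suffices to show that the
  stabiliser $G$ of $\gamma$ acts effectively on fillings. Choose $n$
  so that the given fillings have cut systems in
  $\mathcal{C}_n(\gamma)$.

  A tuple of multicurves with a bounded number of curves and of
  intersections lies in the $1$--skeleton of a triangulation of
  computably bounded size. Listing such triangulations and applying
  Proposition~\ref{prop:mcg}, we see that $G$ has finitely many orbits
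  of vertices and edges in $\mathcal{C}_n(\gamma)$, and that we can
  compute representatives $\Delta_1,\dots,\Delta_r$ for the vertices,
  representatives for the edges, and generators for the stabilisers of
  the $\Delta_i$.

  Form a finite labelled graph with vertices $1,\dots,r$. It has a
  loop at $i$ for each generator of the stabiliser of $\Delta_i$, and
  an edge from $i$ to $j$ labelled $x^{-1}y$ for each representative
  edge $(x\Delta_i,y\Delta_j)$. The labels of the paths from $i$ to
  $j$ are exactly the $x\in G$ for which $x\Delta_j$ lies in the
  component of $\Delta_i$. By Lemma~\ref{lem:peak} these are the
  elements which carry the filling of $\Delta_j$ to that of
  $\Delta_i$. This decides the orbit problem, and the labels of a
  basis of the fundamental group at $i$ generate the stabiliser of the
  filling of $\Delta_i$.
\end{proof}

\section{Compressions with a finite symmetry group}
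\label{sec:compressions}
Let $Y$ be a surface whose components $Y_i$ have negative Euler
characteristic. A \emph{compression} $K$ of $Y$ consists of normal
subgroups $K_i<\pi_1(Y_i)$ whose covers $\widetilde Y_i$ are planar
and have torsion-free deck groups.

Fix a finite group $\Phi$ of orientation-preserving homeomorphisms of
$Y$, and let $O$ be the quotient $Y/\Phi$ with its branch points
removed. A \emph{system} for $K$ is a closed $1$--manifold in $Y$
which is the preimage of one in $O$, and whose components normally
generate the groups $K_i$. Inessential, peripheral and parallel
circles are allowed. We encode compressions by systems. Equality is
then decidable, since each $\pi_1(Y_i)/K_i$ is a free product of
surface groups and free groups.

\begin{lemma}\label{lem:maskit}
  Every $\Phi$--invariant compression has a system.
\end{lemma}
\begin{proof}
  Maskit's planarity theorem \cite[Theorem~X.A.4]{Mas} states that the
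  defining subgroup of a regular planar cover of a surface of finite
  type is normally generated by powers of finitely many disjoint
  simple loops. Since $K$ is invariant, removing the points over the
  branch points from $\widetilde Y_i$ leaves a regular planar cover of
  a component of $O$. Apply the theorem once for each component of
  $O$. The preimage of the resulting loops in $\widetilde Y_i$
  consists of circles which normally generate $\pi_1(\widetilde
  Y_i)=K_i$. As the deck group over $Y_i$ is torsion-free, each of
  these circles embeds in $Y_i$.
\end{proof}

\begin{lemma}\label{lem:systems}
  Up to isotopy, any two systems for $K$ are joined by a finite
  sequence of systems for $K$ in which consecutive terms are disjoint.
\end{lemma}
\begin{proof}
  Make the systems $\Delta,\Delta'$ transverse by an isotopy in $O$,
  and give $\Delta$ a coorientation which is pulled back from $O$. We
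  use induction on $|\Delta\cap\Delta'|$.

  Suppose that a circle of $\Delta'$ meets $\Delta$, and lift it to a
  circle in $\widetilde Y_i$. All lifts of circles of $\Delta$
  separate this planar surface, so their dual graph is a tree. Our
  circle defines a closed path in the tree, which has to backtrack.
  Hence there is an arc $w$ of $\Delta'-\Delta$ whose lifts begin and
  end on the same lifted circle of $\Delta$, and on the same side of
  it, say the positive side. The same is true for all translates of
  $w$ under $\Phi$, and distinct translates are disjoint.

  Take a thin invariant neighbourhood of $\Delta\cup\Phi w$. Its
  boundary consists of a parallel copy of $\Delta$ on the negative
  side and a further $1$--manifold $\Delta_1$. Each component of the
  preimage of the neighbourhood in $\widetilde Y_i$ is a compact
  planar surface, which contains a single lifted circle of $\Delta$.
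  Thus the circles of $\Delta_1$ lie in $K$, and their normal closure
  contains the circles of $\Delta$. So $\Delta_1$ is a system for $K$.
  It is disjoint from $\Delta$ and meets $\Delta'$ in fewer points.
\end{proof}

\begin{proposition}\label{prop:compressions}
  The centraliser $Z(\Phi)$ of $\Phi$ in $\Mcg(Y)$ acts effectively on
  the $\Phi$--invariant compressions of $Y$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:effective}~iii) it suffices to show that the group
  $G$ of pure elements of $Z(\Phi)$ acts with finitely many orbits and
  finitely generated stabilisers.

  Deleting inessential, peripheral and repeated circles from a system
  leaves a multicurve. The group $G$ has finitely many orbits of these
  multicurves, because $O$ carries finitely many types of multicurves
  and a finite index subgroup of its mapping class group lifts to $G$.
  A compression is determined by such a multicurve and by the set of
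  punctures whose loops it contains. With Lemma~\ref{lem:maskit} this
  shows that there are finitely many orbits.

  For a fixed $K$, consider the graph whose vertices are the
  multicurves of the systems for $K$, with an edge whenever two of
  them come from disjoint systems. It is connected by
  Lemma~\ref{lem:systems}. An element of $G$ which maps one vertex to
  another preserves $K$, and the union of two disjoint systems is a
  system. So the stabiliser of $K$ in $G$ has finitely many orbits of
  vertices and edges. The vertex stabilisers have finite index in
  centralisers of tuples, and are finitely generated by
  Proposition~\ref{prop:mcg}. Hence the stabiliser of $K$ is finitely
  generated.
\end{proof}

\section{Solving the conjugacy problem}
\label{sec:solve}
Throughout this section $a$ is a tuple in $\Han_{g,p}$. We write $A$
for the group it generates and $Z$ for its centraliser in $\Gamma$.
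Our aim is to decide whether $Z$ carries $V$ to a second given
$A$--invariant filling $V'$.

\subsection{Matching the compressions}
Choose a multicurve $\sigma$ which is preserved by $A$ and by $Z$, and
such that each component $Y$ of $\Sigma-\sigma$ is of one of two
types. Either $Y$ is \emph{periodic}, meaning that all pure elements
of $A$ restrict trivially to it, or $Y$ is \emph{active}, meaning that
some pure element $b_Y\in A$ is pseudo-Anosov on it. We call these
components \emph{pieces}. Such a multicurve exists by (M2). It can be
found by search, since pseudo-Anosov classes can be recognised
\cite{BHa}. From (M3) we obtain:
\begin{equation}\label{eq:active}
  \begin{minipage}{0.85\textwidth}
    $Z$ has a subgroup of finite index each of whose elements
    preserves every active piece $Y$, and agrees on it with a power of
    $b_Y$.
  \end{minipage}
\end{equation}
This remains true if we replace $b_Y$ by a power.

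Let $V'$ be an $A$--invariant filling. The kernels of the maps
$\pi_1(Y)\to\pi_1(V')$ form an $A$--invariant compression $K(V')$ of
$\Sigma-\sigma$, because $\pi_1(V')$ is free and the universal cover
of $V'$ has planar boundary.

\begin{lemma}\label{lem:match}
  The compression $K(V')$ can be computed, and $Z$ acts effectively on
  the set of all these compressions.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:maskit}, each kernel is normally generated by
  finitely many disjoint circles. We find them by search: the quotient
  of $\pi_1(Y)$ by the circles has to be a free group which injects
  into $\pi_1(V')$, and this can be checked by Nielsen reduction.

  The group $A$ acts on the union of the periodic pieces through a
  finite group $\Phi$. By (M4) there are only finitely many
  possibilities for this surface with its action, so the algorithm of
  Proposition~\ref{prop:compressions} is available for all $a$ at
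  once. The restriction map $Z\to Z(\Phi)$ has image of finite index,
  by Lemma~\ref{lem:twist} applied to $\sigma$ and $a$. By
  \eqref{eq:active} its kernel is virtually an extension of one
  finitely generated abelian group by another. So $Z$ acts effectively
  on the periodic parts of the compressions, by
  Lemma~\ref{lem:effective}~ii).

  Since each $b_Y$ preserves $K(V')$, property \eqref{eq:active} also
  shows that $Z$ has finite orbits on the active parts. Now apply
  Lemma~\ref{lem:effective}~i).
\end{proof}

\subsection{The compressed surface}
Put $K=K(V)$. Let $\Gamma_K<\Gamma$ be the group of classes which
preserve $\sigma$ and $K$. It contains $A$. We write
$Z_K=Z\cap\Gamma_K$.

Choose a system for $K$ on the periodic pieces with respect to $\Phi$,
and one on the active pieces with respect to the trivial group. Let
$\Delta$ be the multicurve on $\Sigma$ which consists of the
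multicurves of these systems and of those curves of $\sigma$ which
bound disks in $V$. Let $C\subset V$ be the compression body formed by
a collar of $\partial V$, neighbourhoods of disks bounded by $\Delta$,
and the complementary balls. Then
\[ V=C\cup_S N, \]
where $S$ is the interior boundary of $C$ and $N$ is a filling of $S$.
The surface $S$ may be empty. Every filling $V'$ with $K(V')=K$
decomposes in the same way as $V'=C\cup_S N'$. A curve on $S$ is a
meridian of $N'$ exactly if it is null-homotopic in $V'$, so $N'$ can
be computed.

The curves of $\sigma-\Delta$ are essential in $S$. After identifying
parallel ones they form a multicurve $\sigma'$ on $S$. Consider a
component of the complement of $\sigma-\Delta$ in $S$. It arises from
a component of $Y-\Delta$, for some piece $Y$, by capping off ends
with disks. Its fundamental group is a free factor of the quotient of
$\pi_1(Y)$ by $K$, and so it injects into $\pi_1(V)$. Hence
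\begin{equation}\label{eq:busting}
  \text{every meridian of $N$ intersects $\sigma'$.}
\end{equation}
In particular, $\sigma'$ has a curve in every component of $S$. We
call the components of $S_{\sigma'}$ \emph{regions}. A region is
periodic or active according to the piece from which it comes.

\begin{lemma}\label{lem:rho}
  There is a computable homomorphism
  $\rho:\Gamma_K\to\Stab(\sigma')<\Mcg(S)$ with the following
  properties.
  \begin{enumerate}[i)]
  \item If an oriented closed curve $c$ in $S$ is homotopic in $C$ to
    a curve $\tilde c$ in $\Sigma$, then $\rho(h)(c)$ is homotopic in
    $C$ to $h(\tilde c)$. This determines $\rho(h)$.
  \item If $h$ preserves a piece and restricts trivially to it, then
    the same holds for $\rho(h)$ and each region which comes from this
    piece.
  \item If $K(V')=K$, then $hV=V'$ exactly if $\rho(h)N=N'$.
  \end{enumerate}
\end{lemma}
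\begin{proof}
  The kernel of $\pi_1(\Sigma)\to\pi_1(C)$ is the normal closure of
  $K$. Each $h\in\Gamma_K$ preserves this kernel, and therefore
  extends over $C$ (see \cite[Appendix~B]{Bon}). Let $\rho(h)$ be the
  restriction of an extension to $S$. It satisfies the condition in
  i). Now $\pi_1(C)$ is the free product of a free group and of the
  fundamental groups of the components of $S$. So essential closed
  curves in $S$ which are homotopic in $C$ are already homotopic in
  $S$, and homotopy in $C$ is decidable. A mapping class is determined
  by its action on finitely many oriented curves. It follows that
  $\rho$ is a well-defined computable homomorphism, that its image
  preserves $\sigma'$, and that ii) holds.

  If $\rho(h)N=N'$, then $h$ extends to a homeomorphism $V\to V'$.
  Conversely, if $hV=V'$, then by i) the class $\rho(h)$ maps the
  meridians of $N$ to those of $N'$.
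\end{proof}

We will compare the two subgroups
\[ J=\rho(Z_K),\qquad L=\{x\in\Stab(\sigma')\;|\;xN=N\} \]
of $\Mcg(S)$. Both have computable finite generating sets, by
Lemma~\ref{lem:match} and Proposition~\ref{prop:curves}. Note that
$\rho(A)<L$. The next two subsections show that the pair $(J,L)$ is
tame. Only the existence of the data involved is needed, so these
arguments do not have to be constructive.

\subsection{The classes which extend}
We use the following special case of the theory of the characteristic
submanifold.

\begin{theorem}[Jaco--Shalen \cite{JS}, Johannson \cite{Joh}]
  \label{thm:johannson}
  Let $U$ be a handlebody of genus at least $2$, let $\nu$ be a
  multicurve which intersects every meridian, and let $F$ be the
  complement in $\partial U$ of an open regular neighbourhood of
  $\nu$.
  \begin{enumerate}[i)]
  \item There is a submanifold $W\subset U$, canonical up to isotopy
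    of the pair $(U,F)$, whose components are essential $I$--bundles
    meeting $F$ in their horizontal boundary and solid tori meeting
    $F$ in essential annuli. Every essential annulus of $(U,F)$ can be
    isotoped into a solid torus component of $W$, or to a vertical
    annulus in one of the other components.
  \item The twists about essential annuli of $(U,F)$ generate a
    subgroup of finite index in the stabiliser of $\nu$ in the
    handlebody group of $U$.
  \end{enumerate}
\end{theorem}

Part ii) is \cite[Corollary~27.6]{Joh} for the boundary pattern formed
by the components of $F$ and the annuli around $\nu$. This pattern is
complete. It is useful in Johannson's sense because every meridian
crosses $\nu$ at least twice. Indeed, if a meridian crossed $\nu$ only
once, then the boundary of a neighbourhood of the meridian and of the
curve it crosses would be a meridian disjoint from $\nu$. Recall also
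that the twist about an annulus with boundary $c\cup c'$ restricts to
$T_cT_{c'}^{-1}$ on $\partial U$.

\begin{proposition}\label{prop:L}
  There are an $L$--invariant multicurve $\tau\supset\sigma'$ and a
  tuple $s$ in $\Mcg^\pm(S_\tau)$ such that $L$ is close to
  $E(\tau,s)$.
\end{proposition}
\begin{proof}
  By \eqref{eq:busting} we can apply Theorem~\ref{thm:johannson} to
  each component of $N$ of genus at least $2$. Let $\tau$ consist of
  $\sigma'$ and the boundary curves of the surfaces $W\cap F$. It is
  $L$--invariant because $W$ is canonical. The horizontal boundaries
  of the $I$--bundles of negative Euler characteristic form a union
  $X$ of components of $S_\tau$. Exchanging the endpoints of the
  fibres defines a free orientation-reversing involution $\iota$ of
  $X$. Let $s$ consist of $\iota$, extended by the identity, and of
  the Dehn twists about finitely many curves which fill the other
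  components of $S_\tau$. Here and below, no curves are needed for a
  pair of pants.

  Let $L_1<L$ be generated by the twists about essential annuli. It
  has finite index. This follows from
  Theorem~\ref{thm:johannson}~ii), since on the boundary of a solid
  torus only finitely many classes fix both the meridian and a curve
  which crosses it. Each generator of $L_1$ lies in $\Tw(\tau)$ or has
  the form $T_cT_{\iota(c)}^{-1}$, where $c$ and $\iota(c)$ are
  disjoint curves in $X$. As $\iota$ reverses the orientation, we get
  $L_1<E(\tau,s)$. Moreover, $L_1$ commutes with $\Tw(\tau)$.

  Conversely, a pure element of $E(\tau,s)$ restricts trivially to
  $S_\tau-X$. On $X$ it is a lift of a homeomorphism of $X/\iota$, by
  (M4). The Dehn twists about two-sided curves generate a subgroup of
  finite index in the mapping class group of any punctured surface,
  orientable or not (by \cite{Lic} and the Birman exact sequence). The
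  lifts of these twists are the twists about vertical annuli. Hence
  $L_1\cdot\Tw(\tau)$ has finite index in $E(\tau,s)$, and its
  commutator subgroup lies in $L_1$.
\end{proof}

\subsection{The classes which commute}
Let $D$ be the group of pure elements of $\Stab(\sigma')$ which
commute with $\rho(a)$ and restrict trivially to all active regions.
The following lemma says that, up to finite index, these symmetries of
the compressed surface lift to symmetries of $a$.

\begin{lemma}\label{lem:lift}
  The group $D$ is finitely generated, and $J\cap D$ has finite index
  in it.
\end{lemma}
\begin{proof}
  Let $\omega$ be the union of $\sigma$ with the curves of $\Delta$ in
  the periodic pieces, and let $P$ be the part of $\Sigma-\omega$
  which lies in these pieces. The group $A$ preserves $\omega$. It
  acts on $P$ through a finite group, which we realise by a group
  $\Psi$ of homeomorphisms. The union $R_0$ of the periodic regions is
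  obtained from $P$ by filling in an invariant set of punctures and
  discarding the resulting spheres and annuli. Denote by $Q\subset
  R_0$ the set of points which were filled in. By
  Lemma~\ref{lem:rho}~i), if $h\in\Gamma_K$ preserves $\omega$ and
  $P$, then $\rho(h)$ acts on $R_0$ by the class induced from $P$. In
  particular, $\rho(A)$ acts on $R_0$ through $\Psi$.

  Let $\widetilde D$ be the group of pure elements of $Z$ which
  preserve $\omega$ and restrict trivially to the active pieces. These
  are the pure classes which commute with $a$, with the twists about
  the curves of $\omega$, and with the twists about finitely many
  curves filling the active pieces. So $\widetilde D$ is finitely
  generated by Proposition~\ref{prop:mcg}. It fixes $\Delta$, hence it
  lies in $Z_K$. By Lemma~\ref{lem:rho}~ii) the pure elements of
  $\rho(\widetilde D)$ lie in $D$. It suffices to show that they have
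  finite index in $D$. We check this separately on the image and on
  the kernel of the restriction map $D\to\Mcg(R_0)$.

  The image lies in the centraliser of $\Psi$ in $\Mcg(R_0)$. By (M4),
  each element of this centraliser is represented by a homeomorphism
  which commutes with $\Psi$. Among such homeomorphisms, those which
  fix all components, all punctures and all points over branch points
  of $R_0/\Psi$ form a subgroup of finite index. Each of them can be
  isotoped equivariantly so as to preserve $Q$: in the quotient, move
  the unbranched points of the image of $Q$ back to their places,
  avoiding the branch points, and lift the isotopy. Thus a finite
  index subgroup of the centraliser of $\Psi$ in $\Mcg(R_0)$ is
  induced from the centraliser of $\Psi$ in $\Mcg(P)$. By
  Lemma~\ref{lem:twist}, applied to $\omega$ and $a$, the group
  $\widetilde D$ restricts onto a finite index subgroup of the latter.
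  This settles the image.

  The kernel consists of $\rho(A)$--invariant multitwists about
  $\sigma'$. The map $\rho:\Tw(\sigma)\to\Tw(\sigma')$ is surjective
  and equivariant, and $A$ acts on both lattices through a finite
  group. By averaging, the invariant multitwists about $\sigma$ map
  onto a finite index subgroup of the invariant multitwists about
  $\sigma'$. The cubes of the former lie in $\widetilde D$, which
  settles the kernel.
\end{proof}

\begin{proposition}\label{prop:J}
  Let $\tau\supset\sigma'$ be a $\rho(A)$--invariant multicurve. Then
  there is a tuple $t$ in $\Stab(\tau)$ such that $J$ is close to
  $Z(t)$.
\end{proposition}
\begin{proof}
  Replace each $b_Y$ by a power such that $\rho(b_Y)$ is pure. Then
  $\rho(b_Y)$ fixes every curve of $\tau$. Let $R$ be an active region
  which comes from $Y$. The curves of $\tau$ in $R$ and the canonical
  reduction system of $\rho(b_Y)|_R$ together form a multicurve
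  $\mu_R$ in $R$. On each component $U$ of $R-\mu_R$ the class
  $\rho(b_Y)$ is trivial or pseudo-Anosov. Let $t_R$ consist of
  \begin{enumerate}[i)]
  \item the twists about the curves of $\mu_R$,
  \item for each $U$ of the first kind, the twists about finitely many
    curves which fill $U$, and
  \item for each $U$ of the second kind, a class supported in $U$
    which restricts to $\rho(b_Y)|_U$.
  \end{enumerate}
  Let $t$ consist of $\rho(a)$, the twists about the curves of
  $\sigma'$, and all the $t_R$. Every entry of $t$ preserves $\tau$.

  The entries of $t_R$ are supported in $R$ and commute with
  $\rho(b_Y)$. By \eqref{eq:active} and Lemma~\ref{lem:rho}~ii), each
  element of a finite index subgroup of $J$ agrees on every such $R$
  with a power of $\rho(b_Y)$. Since $J$ commutes with $\rho(a)$ and
  permutes the curves of $\sigma'$, it follows that $J\cap Z(t)$ has
  finite index in $J$.

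  Let $E_0$ be the group of pure elements of $Z(t)$. It fixes $\mu_R$.
  By (M1) and (M3) it restricts to the trivial group on each $U$ of
  the first kind, and to a cyclic group on each $U$ of the second
  kind. Its restriction to $R$ therefore lies in an abelian group,
  which is generated by the twists about $\mu_R$ and by classes with
  disjoint supports. The kernel of the restriction of $E_0$ to the
  active regions is $D$, so $E_0/D$ is abelian.

  By Lemma~\ref{lem:lift}, $J$ contains a characteristic subgroup
  $D_1$ of finite index in $D$. The group $E_0/D_1$ is finitely
  generated and has finite commutator subgroup, so its centre has
  finite index. The preimage of this centre has finite index in
  $Z(t)$, and its commutator subgroup lies in $D_1<J$.
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $a,b$ be tuples in $\Han_{g,p}$. We ask four questions, and the
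  tuples are conjugate in $\Han_{g,p}$ exactly if all answers are
  positive.

  First, use Proposition~\ref{prop:mcg} to decide whether $b=uau^{-1}$
  for some $u\in\Gamma$. If so, the conjugators in $\Gamma$ form the
  coset $uZ$. The filling $V'=u^{-1}V$ is $A$--invariant, and for
  $z\in Z$ we have $uz\in\Han_{g,p}$ exactly if $zV=V'$.

  Second, find $\sigma$ and use Lemma~\ref{lem:match} to decide
  whether $z_0K(V)=K(V')$ for some $z_0\in Z$. If so, replace $V'$ by
  $z_0^{-1}V'$. Now $K(V')=K$, and any $z\in Z$ with $zV=V'$ lies in
  $Z_K$. If $S$ is empty, then $V=C=V'$ and we are done. Otherwise, by
  Lemma~\ref{lem:rho}~iii), we have to decide whether $xN=N'$ for some
  $x\in J$.

  Third, use Proposition~\ref{prop:curves} to decide whether $vN=N'$
  for some $v\in\Stab(\sigma')$. This is necessary since
  $J<\Stab(\sigma')$. If such elements exist, they form the coset
  $vL$.

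  Finally, the pair $(J,L)$ is tame by Propositions~\ref{prop:L}
  and~\ref{prop:J}. So Proposition~\ref{prop:tame} decides whether
  $J\cap vL\neq\emptyset$.
\end{proof}

\section{Long conjugators in large genus}
\label{sec:long}
We now prove Theorem~\ref{thm:length}. This section does not depend on
the previous three, and there are no marked points. We will construct
a class $f$ with $d+1$ pseudo-Anosov components, each of which becomes
a multitwist after compression. Whether a product of powers of these
components extends over the handlebody is then governed by linear
equations in the exponents.

\subsection*{Constructing the handlebody}
For $j=1,\dots,d$ take a solid torus with three parallel longitudes
$\alpha_j,\beta_j,\gamma_j$. Attach two $1$--handles which connect the
three annuli between them. Let $N$ be the boundary connected sum of
these $d$ handlebodies, formed away from the curves, and put
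$S=\partial N$. Any two curves in the $j$th triple cobound an annulus
in $N$. Hence a multitwist
\begin{equation}\label{eq:multitwist}
  \textstyle\prod_j T_{\alpha_j}^{k_j}T_{\beta_j}^{l_j}T_{\gamma_j}^{r_j}
\end{equation}
is a product of annulus twists, and extends over $N$, if
$k_j+l_j+r_j=0$ for all $j$. Conversely, these sums vanish as soon as
\eqref{eq:multitwist} preserves the kernel of $H_1(S)\to H_1(N)$.
Indeed, it maps the meridian of the $j$th solid torus to a curve whose
class in $H_1(N)$ is $\pm(k_j+l_j+r_j)$ times that of the core.

The surface $S$ has genus $3d$, and the union of the $3d$ curves does
not separate it. We can therefore choose disjoint subsurfaces
$Y_0,\dots,Y_d$, each with one boundary component and with planar
complement of their union, such that
\begin{itemize}
\item $Y_0$ has genus $d+1$ and contains
  $\alpha_1,\dots,\alpha_d,\gamma_1$,
\item $Y_i$ has genus $2$ and contains $\beta_i,\gamma_{i+1}$, for
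  $0<i<d$,
\item $Y_d$ has genus $1$ and contains $\beta_d$.
\end{itemize}
In each $Y_i$ choose a disk disjoint from the curves, and attach a
handlebody of positive genus to $N$ along it. As $g\geq 4d+1$, we can
arrange that the resulting handlebody $V$ has genus $g$. Let
$\widehat Y_i\subset\Sigma=\partial V$ be $Y_i$ with the disk removed.
A class supported in the union of the $\widehat Y_i$ induces a class
on $S$, and it lies in $\Han_g$ if the latter extends over $N$.

\subsection*{Constructing the conjugate elements}
Let $\psi_i\in\Han_g$ be supported in $\widehat Y_i$ and obtained by
pushing the disk many times around a filling loop of $Y_i$. It induces
the identity on $S$, and it is pseudo-Anosov on $\widehat Y_i$
\cite{Kra}. So we may assume that $\lambda$ and $\psi_i(\lambda')$
fill $\widehat Y_i$ whenever $\lambda,\lambda'$ are among our curves
in $Y_i$.

All choices so far are fixed. For $n\geq2$ let
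\[ m=\textstyle\prod_j T_{\alpha_j}^{n-1}T_{\beta_j}T_{\gamma_j}^{-n}
   =m_0m_1\cdots m_d, \]
where $m_i$ is the part supported in $\widehat Y_i$. Put
\[ f_i=m_i\cdot T_{\gamma_{i+1}}^{n}\psi_iT_{\gamma_{i+1}}^{-n}\psi_i^{-1}
   \quad(i<d),\qquad
   f_d=m_d\cdot T_{\beta_d}\psi_dT_{\beta_d}^{-1}\psi_d^{-1}. \]
After cancelling, each $f_i$ is the product of a positive multitwist
and a negative power of a twist, whose curves together fill $\widehat
Y_i$. By Penner's theorem \cite{Pen}, $f_i$ is pseudo-Anosov on
$\widehat Y_i$. It induces $m_i$ on $S$. Now define
\[ f=f_0f_1\cdots f_d,\qquad u=T_{\beta_1}^{-n},\qquad f'=ufu^{-1},
   \qquad h_0=u\,f_1^{n}f_2^{n^2}\cdots f_d^{n^d}. \]

\begin{lemma}\label{lem:short}
  The classes $f,f',h_0$ lie in $\Han_g$, and $h_0fh_0^{-1}=f'$. The
  lengths of $f$ and $f'$ in $\Han_g$ grow at most linearly in $n$.
\end{lemma}
\begin{proof}
  Both $f$ and $f'$ induce $m$ on $S$, while $h_0$ induces
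  $\prod_{j\geq2}(T_{\beta_j}T_{\gamma_j}^{-1})^{n^j}$. These classes
  extend over $N$. The conjugation formula holds because the $f_i$
  commute.

  The multitwist $m$ is a product of linearly many fixed annulus
  twists. If $\lambda$ is one of our curves in $Y_i$, then its triple
  contains a curve $\lambda'$ outside $Y_i$. On classes supported in
  $\widehat Y_i$, conjugation by $T_\lambda$ agrees with conjugation
  by the fixed element $T_\lambda T_{\lambda'}^{-1}$ of $\Han_g$. This
  bounds the lengths of the $m_i^{-1}f_i$ and of their conjugates by
  $u$ linearly. Since $u$ commutes with $m$, the claim follows.
\end{proof}

\subsection*{Completing the proof}
The centraliser $Z$ of $f$ in $\Gamma$ permutes the pseudo-Anosov
components $\widehat Y_i$. Comparing genera, we see that it preserves
$\widehat Y_0$ and $\widehat Y_d$. By (M3) the centraliser of $f_i$ in
$\Mcg(\widehat Y_i)$ has a unique homomorphism to $\QQ$ which sends
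$f_i$ to $1$. By restriction we obtain homomorphisms
$x_0,x_d:Z\to\QQ$.

\begin{lemma}\label{lem:equal}
  The homomorphisms $x_0$ and $x_d$ agree on $Z\cap\Han_g$.
\end{lemma}
\begin{proof}
  Let $w\in Z\cap\Han_g$. After passing to a power, $w$ preserves each
  $\widehat Y_i$ and agrees there with $f_i^{e_i}$ for an integer
  $e_i$. The boundary curves of the $\widehat Y_i$ separate $\Sigma$.
  So the homology of these subsurfaces spans a summand of
  $H_1(\Sigma)$ which we can identify with $H_1(S)$, and $w$ acts on
  it as $\prod_i m_i^{e_i}$ does. The kernel of $H_1(\Sigma)\to
  H_1(V)$ meets this summand in the kernel of $H_1(S)\to H_1(N)$,
  which is therefore preserved. The criterion for
  \eqref{eq:multitwist} gives
  \[ (n-1)e_0+e_j-ne_{j-1}=0\qquad(j=1,\dots,d). \]
  By induction $e_j=e_0$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
  Let $h\in\Han_g$ conjugate $f$ to $f'$, and put $z=u^{-1}h\in Z$.
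  Since $h_0^{-1}h\in Z\cap\Han_g$, Lemma~\ref{lem:equal} gives
  \[ x_d(z)-x_0(z)=x_d(u^{-1}h_0)-x_0(u^{-1}h_0)=n^d. \]
  So $|x_i(z)|\geq n^d/2$ for $i=0$ or $i=d$.

  The logarithms of the stretch factors of pseudo-Anosov classes on
  $\widehat Y_i$ have a positive lower bound $\epsilon$, which does
  not depend on $n$. Under iteration of $z$, the length of an
  essential non-peripheral curve in $\widehat Y_i$ thus grows with
  exponential rate at least $\epsilon n^d/2$. Each generator of
  $\Gamma$ changes lengths by a bounded factor. Hence the word length
  of $z$ in $\Gamma$ is at least a constant times $n^d$. As $u$ has
  linear length and $d\geq2$, the same holds for $h$ when $n$ is
  large, and then also for its word length in $\Han_g$. Together with
  Lemma~\ref{lem:short} and the monotonicity of $\CL_g$, this proves
  the theorem.
\end{proof}

\end{document}
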